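\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Mat}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathrm{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Divergence preservers on von Neumann algebras]{Maps on states of von Neumann algebras preserving quantum divergences}
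\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every surjective map between the normal state spaces of two arbitrary von Neumann algebras which preserves a quantum divergence is induced by a Jordan *-isomorphism. The divergence has to satisfy the data processing inequality and mild nondegeneracy conditions. These hold for Araki's relative entropy, the Petz and sandwiched R\'enyi divergences in the usual ranges, and all quantum $\chi^2$-divergences. For divergences which detect orthogonality we describe the nonsurjective preservers as well: they are affine and can be reversed by a positive map. This fails for the relative entropy. We also determine the preservers of quasi-entropies and $\chi^2$-divergences on positive definite cones of $C^*$-algebras. The main tool is an automatic linearity theorem valid for algebras of type III.
\end{abstract}
\maketitle

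\section{Introduction}

Wigner's theorem shows that the linearity of a quantum symmetry need not be assumed: a bijection of the pure states which keeps transition probabilities is a unitary or an antiunitary conjugation. A long line of research asks whether this remains true for maps on all states which keep a divergence, such as the relative entropy. In quantum field theory and statistical mechanics the observables typically form a von Neumann algebra of type III. Such an algebra has neither pure normal states nor a trace, and its symmetries are the Jordan *-isomorphisms. In this paper we answer the question for all von Neumann algebras and for a large class of divergences at once.

We begin with the notation. The letters $M,N$ denote von Neumann algebras, $\Mat_n$ is the algebra of $n\times n$ matrices with matrix units $e_{ij}$, and $\cS(M)$ is the set of normal states of $M$. We identify the predual $M_*$ with Haagerup's space $L^1(M)$. Thus, for $\rho\in M_*^+$ and $x\in M$, we can form $x\rho x^*\in M_*^+$ and the vector $\rho^{1/2}$ in the standard bimodule $L^2(M)$; see \cite{Hiai,Tak}. The support of $\rho$ is $\su(\rho)$, and $\rho\perp\sigma$ means $\su(\rho)\su(\sigma)=0$. For states this is equivalent to $\|\rho-\sigma\|=2$. We write $p^\perp=1-p$ for a projection $p$. A Jordan *-homomorphism is a linear *-preserving map $J$ with $J(x^2)=J(x)^2$.

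Let us review the earlier work. For matrices, the preservers of the relative entropy were found by Moln\'ar and Szokol \cite{MSz}, and those of $f$-divergences by Moln\'ar, Nagy and Szokol \cite{MNSz} and Virosztek \cite{Vir}. Chen, Geh\'er, Liu, Moln\'ar, Virosztek and Wong \cite{Chen} treated the $\chi_\alpha^2$-divergences. They asked about the general $\chi^2$-divergences of \cite{Temme} and about the role of bijectivity. They also pointed out how few quasi-entropies could be handled on $C^*$-algebras.

For $C^*$-algebras with a faithful trace, Moln\'ar settled certain quasi-entropies \cite{Mol17} and later the R\'enyi, Umegaki and Belavkin--Staszewski relative entropies \cite{Mol19}. These arguments work with densities relative to the trace. Without a trace, Leung, Ng and Wong \cite{LNW} described the bijections of normal state spaces which preserve $\inner{\rho^{1/2}}{\sigma^{1/2}}$ or $\sigma(\su(\rho))$, and Mori \cite{Mori} described the surjective isometries for the norm. We know of no corresponding result for the relative entropy on algebras of type III. In the theory of sufficiency, from Petz's theorem to its recent extension by Jen\v cov\'a and van Luijk \cite{JvL}, the map is assumed to be linear from the outset.

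We shall work with the following notion.

\begin{definition}\label{D:div}
A \emph{divergence} is a rule which assigns a value $D(\rho\|\sigma)\in[0,\infty]$ to every pair of normal states on every von Neumann algebra and has the following properties.
\begin{itemize}
\item[(D1)] We have $D(\rho\circ\Lambda\|\sigma\circ\Lambda)\le D(\rho\|\sigma)$ for all normal unital completely positive maps $\Lambda$. Moreover, $D$ is jointly lower semicontinuous in norm and vanishes exactly when $\rho=\sigma$.
\item[(D2)] The \emph{profile} $\eta(t)=D\big((1,0)\|(t,1-t)\big)$, computed on $\C^2$, is strictly decreasing on $[0,1]$ and tends to $0$ as $t\to1$.
\end{itemize}
We call $D$ \emph{strict} if $t=\sigma(\su(\rho))>0$ and $D(\rho\|\sigma)=\eta(t)$ together imply $\sigma\ge t\rho$. We say that $D$ \emph{detects orthogonality} if $D(\rho\|\sigma)<\eta(0)$ whenever $\rho\not\perp\sigma$.
\end{definition}

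Every divergence satisfies the familiar bounds (compare \cite{GT})
\begin{equation}\label{E:bounds}
D(\rho\|\sigma)\ge\eta\big(\sigma(\su(\rho))\big),\qquad\quad
\sigma\ge t\rho\ \Longrightarrow\ D(\rho\|\sigma)\le\eta(t).
\end{equation}
For the first, measure $\su(\rho)$. For the second, write $\sigma=t\rho+(1-t)\rho'$ and use $\Lambda(x)=(\rho(x),\rho'(x))$. Strictness says that the lower bound is attained only when it meets the upper one.

We refer to \cite{Hiai} for the standard and maximal $f$-divergences and the R\'enyi divergences on von Neumann algebras. For a probability measure $\nu$ on $[0,1]$ we put $\chi_\nu^2=\int q_\theta\,d\nu(\theta)-1$, where
\[
q_\theta(\rho\|\sigma)=\sup_{x\in M}\big\{2\re\rho(x)-\theta\sigma(x^*x)-(1-\theta)\sigma(xx^*)\big\}.
\]
For invertible density matrices, $q_\theta=\inner{(\theta R_\sigma+(1-\theta)L_\sigma)^{-1}\rho}{\rho}$, with $L$ and $R$ denoting left and right multiplication. By L\"owner's theorem we therefore obtain all the $\chi^2$-divergences of \cite{Temme}. The $\chi_\alpha^2$-divergence of \cite{Chen} arises from the beta distribution with parameters $\alpha,1-\alpha$, or from a point mass if $\alpha\in\{0,1\}$.

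\begin{proposition}\label{P:ex}
The following are strict divergences.
\begin{itemize}
\item[(a)] The standard and the maximal $f$-divergences, where $f$ is continuous, operator convex and nonaffine on $[0,\infty)$ with $f(1)=0$. Hence so are Araki's relative entropy, the Belavkin--Staszewski entropy and the Petz--R\'enyi divergences of order $\alpha\in(0,2]$.
\item[(b)] The sandwiched R\'enyi divergences of order $\alpha\in(1/2,\infty]$.
\item[(c)] All the divergences $\chi_\nu^2$.
\end{itemize}
The standard $f$-divergences with $f'(\infty):=\lim_{x\to\infty}f(x)/x<\infty$ detect orthogonality, and so do the above R\'enyi divergences of order $\alpha<1$.
\end{proposition}

\section{The main results}

Preserver problems are often posed on a set of nonsingular states, so we allow more general domains. For $\rho,\rho'\in\cS(M)$ let
\begin{equation}\label{E:m}
m(\rho,\rho')=t\big(\rho+(\rho'-\rho)_+\big),\qquad t=\big(1+\tfrac12\|\rho-\rho'\|\big)^{-1}.
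\end{equation}
This is a state which majorizes both $t\rho$ and $t\rho'$. We call a subset of $\cS(M)$ \emph{admissible} if it is convex, norm dense and closed under $m$. Examples are $\cS(M)$ itself and, for $\sigma$-finite $M$, the set of faithful normal states.

Our first theorem allows two different divergences. Note that all R\'enyi divergences have the same profile $-\log t$.

\begin{theorem}\label{T:sur}
Let $M,N$ be arbitrary von Neumann algebras, and let $\cC\subseteq\cS(M)$ and $\cC'\subseteq\cS(N)$ be admissible. Let $D,D'$ be strict divergences with the same profile, and let $\phi:\cC\to\cC'$ be a surjective map such that
\begin{equation}\label{E:pres}
D'(\phi(\rho)\|\phi(\sigma))=D(\rho\|\sigma)\qquad(\rho,\sigma\in\cC).
\end{equation}
Then there is a Jordan *-isomorphism $J:M\to N$ such that
\[
\phi(\rho)=\rho\circ J^{-1}\qquad(\rho\in\cC).
\]
\end{theorem}

Without surjectivity one has to allow maps such as $\rho\mapsto\rho\otimes\omega$. The next result says that a preserver is always a reversible linear encoding of this kind.

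\begin{theorem}\label{T:into}
Let $D$ be a strict divergence, and let $\phi:\cS(M)\to\cS(N)$ be any map which preserves $D$. Assume that $D$ detects orthogonality or, more generally, that $\phi$ sends orthogonal states to orthogonal states. Then there are a normal unital positive map $E:N\to M$ and a normal Jordan *-homomorphism $J:M\to N$ such that
\[
E\circ J=\id_M,\qquad \phi(\rho)=\rho\circ E\qquad(\rho\in\cS(M)).
\]
\end{theorem}

Conversely, the maps in these two theorems preserve every divergence which is monotone under normal unital positive maps. The above R\'enyi divergences have this property; see \cite{JvL}.

We turn to positive definite cones. Let $\cA$ be a unital $C^*$-algebra with a faithful tracial state $\tau$, and let $\cA^{++}$ be the set of its positive invertible elements. Using the inner product of $L^2(\cA,\tau)$, define for $a,b\in\cA^{++}$
\begin{align*}
S_f(a\|b)&=\inner{f(L_aR_b^{-1})b^{1/2}}{b^{1/2}},\\
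K_\nu(a\|b)&=\int\inner{(\theta R_b+(1-\theta)L_b)^{-1}(a-b)}{a-b}\,d\nu(\theta).
\end{align*}

\begin{theorem}\label{T:cone}
Let $(\cA,\tau)$ and $(\cB,\tau')$ be as above. Let $G$ be either $K_\nu$ or the quasi-entropy $S_f$ of a continuous nonaffine operator convex function $f$ on $[0,\infty)$. If a surjective map $\phi:\cA^{++}\to\cB^{++}$ preserves $G$, then there are a Jordan *-isomorphism $J:\cA\to\cB$ and a central element $c\in\cB^{++}$ such that
\[
\phi(a)=cJ(a),\qquad \tau'(cJ(a))=\tau(a)\qquad(a\in\cA^{++}).
\]
\end{theorem}

The main theorem of \cite{Chen} is the case of $\chi_\alpha^2$ on a matrix algebra.

The Bures distance is a divergence which is not strict. For factors we can do without strictness altogether.

\begin{proposition}\label{P:factor}
If $M$ is a factor with separable predual and is not of type $\mathrm I_2$, then Theorem \ref{T:sur} holds for arbitrary divergences $D,D'$ with the same profile.
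\end{proposition}

For noninjective factors of type $\mathrm{III}_1$, this proposition relies on the solution of Connes' bicentralizer problem in the preprint \cite{HM}. None of our other results depends on that work.

Theorems \ref{T:sur}, \ref{T:into} and \ref{T:cone} rest on a linearity theorem. We call a map $\phi:\cS(M)\to\cS(N)$ \emph{orthogonally affine} if $\rho\perp\rho'$ implies $\phi(\rho)\perp\phi(\rho')$ and
\[
\phi(t\rho+(1-t)\rho')=t\phi(\rho)+(1-t)\phi(\rho')\qquad(0<t<1).
\]

\begin{theorem}\label{T:lin}
If $M$ has no direct summand of type $\mathrm I_2$, then every uniformly continuous orthogonally affine map $\phi:\cS(M)\to\cS(N)$ is affine.
\end{theorem}

For approximately semifinite $M$ this follows from Sherman's work \cite{Sher} on Watanabe's extension property. The difficulty in general is that a state of a type III algebra may have no orthogonal decomposition at all, so the hypothesis says nothing about it directly.

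\begin{remark}
The hypotheses cannot simply be omitted.

(i) The map $\rho\mapsto\frac12(\rho\otimes\rho)\oplus\frac12$ into the states of $(M\bar\otimes M)\oplus\C$ preserves the relative entropy, by additivity, and it is not affine if $M\ne\C$. So Theorem \ref{T:into} needs its orthogonality assumption. For infinite dimensional $H$, this also gives nonaffine maps of $\cS(B(H))$ into itself which preserve the relative entropy, in contrast to \cite{MSz}.

(ii) Sending $(t,1-t)$ to the pure state of $\Mat_2$ with vector $(\sqrt t,\sqrt{1-t})$ preserves the Bures distance. So Theorem \ref{T:into} needs strictness.

(iii) Hilbert's projective metric satisfies (D1) but not (D2). It is preserved by all normalized congruences $\rho\mapsto x\rho x^*/\rho(x^*x)$ with $x$ invertible.

(iv) The radial extension of any odd homeomorphism of the Bloch sphere is orthogonally affine. So Theorem \ref{T:lin} fails for $\Mat_2$.
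\end{remark}

\section{Proofs}

We first reduce Theorems \ref{T:sur} and \ref{T:into} to a problem about orthogonally affine maps. Then we prove Theorem \ref{T:lin} and complete the proofs of those two theorems. The remaining statements are treated at the end.

Maps on $\cS(M)$ will be extended to $M_*^+$ by positive homogeneity without a change of notation. An orthogonally affine map then becomes additive on orthogonal pairs. We shall use the Mackey--Gleason theorem in the form given by Bunce and Wright \cite{BW}: \emph{if $M$ has no summand of type $\mathrm I_2$, then every bounded map from the projections of $M$ into a Banach space which is additive on orthogonal pairs extends to a bounded linear map on $M$.}

\subsection{Proof of Theorems \ref{T:sur} and \ref{T:into} --- part one}\label{S:red}

Let $D,D'$ be divergences with profile $\eta$, let $\cC$ be admissible, and let $\phi:\cC\to\cS(N)$ satisfy \eqref{E:pres}. Strictness is not used before Claim \ref{C:oa}.

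\begin{claim}\label{C:ext}
The map $\phi$ extends to a uniformly continuous map on $\cS(M)$. The extension satisfies
\begin{gather}
\sigma\ge t\rho\ \Longrightarrow\ D'(\phi(\rho)\|\phi(\sigma))\le\eta(t)\qquad(\rho,\sigma\in\cS(M)),\label{E:P}\\
\rho\le\sigma\ \Longrightarrow\ \phi(\sigma)\big(\su(\phi(\rho))\big)\ge\|\rho\|\qquad(\rho,\sigma\in M_*^+).\label{E:I}
\end{gather}
\end{claim}

\begin{proof}
Observe first that $D'(\psi_n\|\psi_n')\to0$ implies $\|\psi_n-\psi_n'\|\to0$. Indeed, measuring the support of $(\psi_n-\psi_n')_+$ keeps the norm distance and does not increase $D'$. This reduces the assertion to $\C^2$, where it follows from (D1) and compactness.

Let $\rho_n,\rho_n'\in\cC$ with $\|\rho_n-\rho_n'\|\to0$, and put $\sigma_n=m(\rho_n,\rho_n')\in\cC$. By \eqref{E:bounds} and (D2), both $D'(\phi(\rho_n)\|\phi(\sigma_n))$ and $D'(\phi(\rho_n')\|\phi(\sigma_n))$ tend to $0$. Hence $\|\phi(\rho_n)-\phi(\rho_n')\|\to0$. So $\phi$ is uniformly continuous and extends to $\cS(M)$.

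For \eqref{E:P}, write $\sigma=t\rho+(1-t)\rho'$, approximate $\rho$ and $\rho'$ from $\cC$, and use \eqref{E:bounds} and lower semicontinuity. Finally, \eqref{E:I} follows from \eqref{E:P} and the first bound in \eqref{E:bounds}, because $\eta$ is strictly decreasing.
\end{proof}

\begin{claim}\label{C:orth}
If $\phi(\cC)$ is admissible, then the extension is a bijection onto $\cS(N)$ which preserves orthogonality in both directions.
\end{claim}

\begin{proof}
By (D1), $\phi$ is injective on $\cC$. Claim \ref{C:ext} applies to $\phi^{-1}$, and the two extensions are inverse to each other by continuity. Suppose that $\phi(\rho)\not\perp\phi(\rho')$. By \eqref{E:m}, some state $\psi$ majorizes $t\phi(\rho)$ and $t\phi(\rho')$ with $t>1/2$. Applying \eqref{E:I} to $\phi^{-1}$, we see that $\phi^{-1}(\psi)$ exceeds $1/2$ on both $\su(\rho)$ and $\su(\rho')$. Hence $\rho\not\perp\rho'$. The other direction follows by symmetry.
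\end{proof}

\begin{claim}\label{C:oa}
Under the assumptions of Theorem \ref{T:sur} or Theorem \ref{T:into}, the map $\phi$ is orthogonally affine.
\end{claim}

\begin{proof}
In both cases $\phi$ preserves orthogonality. For Theorem \ref{T:sur} this is Claim \ref{C:orth}. If $D$ detects orthogonality, it holds because $\rho\perp\rho'$ gives $D(\phi(\rho)\|\phi(\rho'))\ge\eta(0)$.

Let $\rho\perp\rho'$, and put $\psi=\phi(t\rho+(1-t)\rho')$, $e=\su(\phi(\rho))$ and $e'=\su(\phi(\rho'))$. By \eqref{E:I} we have $\psi(e)\ge t$ and $\psi(e')\ge1-t$. Since $ee'=0$, both are equalities. Now \eqref{E:bounds} and \eqref{E:P} give $D'(\phi(\rho)\|\psi)=\eta(t)$, so $\psi\ge t\phi(\rho)$ by strictness. The positive functional $\psi-t\phi(\rho)$ vanishes at $e$ and at $1-e-e'$, hence it is supported by $e'$. In the same way, $\psi-(1-t)\phi(\rho')$ is supported by $e$. Thus $\psi-t\phi(\rho)-(1-t)\phi(\rho')$ belongs to $eN_*e\cap e'N_*e'=\{0\}$.
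\end{proof}

\subsection{Proof of Theorem \ref{T:lin} --- part one}

We must show that $\phi$ is additive on $M_*^+$. Central decompositions are orthogonal, so we may assume that $M$ is either semifinite or of type III.

The semifinite case is known \cite{Sher}, and we recall the argument. Let $\tau$ be a faithful normal semifinite trace, and let $e$ be a projection of finite trace. After adding an abelian projection of finite trace to $e$ if necessary, $eMe$ has no summand of type $\mathrm I_2$. The map $p\mapsto\phi(p\tau)$ then extends to a bounded linear map on $eMe$. This extension agrees with $a\mapsto\phi(a\tau)$ on positive elements with finite spectrum, and hence on all positive elements. Any two members of $M_*^+$ can be approximated by functionals $a\tau$ from a common such corner, so $\phi$ is additive.

From now on $M$ is of type III. Passing to the support of the sum of two given functionals, we may assume that $M$ is $\sigma$-finite. Then projections with the same central support are equivalent, and every projection is the sum of any prescribed finite or countable number of copies of itself. As is usual in the study of orthogonality preservers \cite{Dye,Wat,Sher}, we consider the projections
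\begin{equation}\label{E:J}
J(p)=\bigvee\{\su(\phi(\rho)):\rho\in M_*^+,\ \su(\rho)\le p\}.
\end{equation}
The map $J$ is monotone, and $pq=0$ implies $J(p)J(q)=0$.

\begin{claim}\label{C:J}
The map $J$ extends to a normal Jordan *-homomorphism from $M$ to $N$.
\end{claim}

\begin{proof}
Let $pq=0$ and $\su(\sigma)\le p+q$. We show that $\phi(\sigma)$ is supported by $J(p)+J(q)$. By central decomposition we may assume $p\sim q$. By continuity we may also assume $\su(\sigma)\le e:=p_0+q_0$, where $p_0\le p$, $q_0\le q$, and the projections $p_0$, $p-p_0$, $q_0$, $q-q_0$ are all equivalent.

Call a partial isometry $v$ with $v^*v=e$ \emph{good} if $\phi(v\sigma v^*)$ is supported by $J(p)+J(q)$. Suppose that $v,w$ are good and $v^*w=0$, and let $u_\pm=(v\pm w)/\sqrt2$. Then
\[
v\sigma v^*+w\sigma w^*=u_+\sigma u_+^*+u_-\sigma u_-^*,
\]
and both sides are orthogonal sums. Applying $\phi$, we see that $u_+$ is good.

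Choose partial isometries $x$ from $q_0$ onto $p-p_0$ and $y$ from $p_0$ onto $q-q_0$. Then $p_0\pm x$ and $q_0\pm y$ are good, since their ranges lie under $p$ and $q$, respectively. Hence $v_\pm=(p_0\pm x+q_0\pm y)/\sqrt2$ are good. We have $2v_+^*v_-=(p_0-q_0)+(q_0-p_0)=0$, so $(v_++v_-)/\sqrt2=e$ is good, as required.

Thus $J(p+q)=J(p)+J(q)$, and $J$ has a bounded linear extension. It is a Jordan *-homomorphism by the spectral theorem. If $p_n\uparrow p$ and $\su(\rho)\le p$, then $p_n\rho p_n\to\rho$. So $J(p_n)\uparrow J(p)$ by the continuity of $\phi$, and $J$ is normal.
\end{proof}

Replacing $N$ by a corner, we assume $J(1)=1$. By St\o rmer's theorem \cite[Theorem 3.3]{Sto}, there is a projection $z\in N$ commuting with $J(M)$ such that $zJ$ is multiplicative and $z^\perp J$ is antimultiplicative. The map
\[
\pi(x)=zJ(x)+z^\perp J(x^*)
\]
is real linear, multiplicative and *-preserving, and it agrees with $J$ on selfadjoint elements.

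\begin{claim}\label{C:cov}
Let $p$ be a projection with $p^\perp\sim1$. If $v\in pMp$ is a partial isometry and $\su(\sigma)\le v^*v$, then
\begin{equation}\label{E:cov}
\phi(v\sigma v^*)=\pi(v)\phi(\sigma)\pi(v)^*.
\end{equation}
\end{claim}

\begin{proof}
Consider first partial isometries $v_1,v_2,v_3\in M$ with $v_i^*v_j=\delta_{ij}e$, where $v_1=e\ge\su(\sigma)$. By the Mackey--Gleason theorem, the map
\[
\Theta(\omega)=\phi\Big(\sum_{i,j}\omega_{ij}v_i\sigma v_j^*\Big)\qquad(\omega\in\Mat_3^+)
\]
extends linearly to $\Mat_3$. Put $\kappa(\omega)=J(\sum\omega_{ij}v_iv_j^*)$. For a projection $P\in\Mat_3$ and $\omega\ge0$, the functional $\Theta(P\omega P)$ is supported by $\kappa(P)$. Hence, for all real $t$,
\begin{align*}
0&\le\kappa(P)\,\Theta\big((tP+P^\perp)\omega(tP+P^\perp)\big)\,\kappa(P)\\
&=t^2\Theta(P\omega P)+t\,\kappa(P)\Theta(P\omega P^\perp+P^\perp\omega P)\kappa(P).
\end{align*}
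The coefficient of $t$ must vanish, and $t=1$ gives $\kappa(P)\Theta(\omega)\kappa(P)=\Theta(P\omega P)$. For $S=P-P^\perp$ we have $S\omega S=2P\omega P+2P^\perp\omega P^\perp-\omega$, so it follows that $\Theta(S\omega S)=\kappa(S)\Theta(\omega)\kappa(S)$. Take $S=e_{12}+e_{21}+e_{33}$ and $\omega=e_{11}$. Since $\kappa(S)\pi(e)=\pi(v_2)$, we obtain \eqref{E:cov} for $v_2$.

Now let $v\in pMp$. Write $p^\perp=r_1+r_2$ with $r_1\sim r_2\sim1$, and choose $w$ with $w^*w=v^*v$ and $ww^*\le r_1$. The case just proved applies to $w$ and to $vw^*$, with the third range chosen under $r_2$. Composing the two identities gives \eqref{E:cov}.
\end{proof}

There are projections $p_n\uparrow1$ with $p_n^\perp\sim1$, so it suffices to prove additivity on a corner $pMp$ as in Claim \ref{C:cov}. We rename this corner $M$, and we rename $J(p)NJ(p)$ as $N$. Taking $v=i1$ in \eqref{E:cov}, we find that $z$ commutes with every $\phi(\sigma)$. We may therefore replace $N$ by $zNz\oplus(z^\perp Nz^\perp)^{\mathrm{op}}$. This turns $J$ into a *-homomorphism, and \eqref{E:cov} then holds with $J$ in place of $\pi$.

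In summary, we may assume that $M$ is $\sigma$-finite of type III, that $\pi:M\to N$ is a normal unital *-homomorphism, and that \eqref{E:cov} holds for all partial isometries $v\in M$ with $\su(\sigma)\le v^*v$.

\subsection{Proof of Theorem \ref{T:lin} --- part two}

For $d\ge1$ choose isometries $w_1,\dots,w_d\in M$ with $\sum w_iw_i^*=1$. They identify $M$ with $M\otimes\Mat_d$, and the $\pi(w_i)$ identify $N$ with $N\otimes\Mat_d$. Under these identifications $\pi$ becomes $\pi\otimes\id$, and $\phi$ becomes a map $\phi_d$ with the same modulus of continuity. By \eqref{E:cov} and orthogonal additivity,
\begin{equation}\label{E:amp}
\phi_d\Big(\sum_i\sigma_i\otimes e_{ii}\Big)=\sum_i\phi(\sigma_i)\otimes e_{ii}\qquad(\sigma_i\in M_*^+).
\end{equation}

Uniform continuity gives no information on infinitesimal perturbations. To magnify them, we let the system interact with many independent matrix ancillas. This is the repeated interaction construction of a Markov semigroup, known from the theory of open systems \cite{AP}.

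Given $a_1,\dots,a_n\in M$ and $\lambda_1,\dots,\lambda_n>0$, define a bounded positive operator $T$ on $L^2(M)$ by
\[
\inner{T\xi}{\xi}=\sum_k\big(\|\xi a_k-\lambda_ka_k\xi\|^2+\|a_k^*\xi-\lambda_k\xi a_k^*\|^2\big).
\]
Define $\widetilde T$ on $L^2(N)$ in the same way, with $\pi(a_k)$ in place of $a_k$.

\begin{lemma}\label{L:bath}
For every $\delta>0$ there is $c>0$ with the following property. For all finite families $(a_k,\lambda_k)$ and all $\sigma\in\cS(M)$, with $\psi=\phi(\sigma)$,
\[
\inner{T\sigma^{1/2}}{\sigma^{1/2}}<c\ \Longrightarrow\ \inner{e^{-\widetilde T}\psi^{1/2}}{\psi^{1/2}}\ge1-\delta.
\]
\end{lemma}

\begin{proof}
For states we have the Powers--St\o rmer inequalities \cite[Lemma 2.10]{Haa75}
\[
\|\rho^{1/2}-\rho'^{1/2}\|^2\le\|\rho-\rho'\|\le2\|\rho^{1/2}-\rho'^{1/2}\|.
\]
Hence there is $c>0$, independent of $d$, such that
\begin{equation}\label{E:uc}
\inner{\rho^{1/2}}{\rho'^{1/2}}>1-c\ \Longrightarrow\ \inner{\phi_d(\rho)^{1/2}}{\phi_d(\rho')^{1/2}}\ge1-\delta.
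\end{equation}
Put $Z=1+\sum\lambda_k^2$ and
\[
\omega=Z^{-1}\Big(e_{00}+\sum_k\lambda_k^2e_{kk}\Big),\qquad h=\sum_k(a_k\otimes e_{0k}+a_k^*\otimes e_{k0}).
\]
Let $V\xi=\xi\otimes\omega^{1/2}$, an isometry from $L^2(M)$ to $L^2(M\otimes\Mat_{n+1})$. The bounded selfadjoint operator $\ad h:\zeta\mapsto h\zeta-\zeta h$ satisfies
\[
(\ad h)V\xi=Z^{-1/2}\sum_k\big((\lambda_ka_k\xi-\xi a_k)\otimes e_{0k}+(a_k^*\xi-\lambda_k\xi a_k^*)\otimes e_{k0}\big).
\]
Thus $V^*(\ad h)V=0$ and $V^*(\ad h)^2V=T/Z$. For an integer $\ell\ge1$ and $r=\sqrt{2Z/\ell}$ we get
\[
A_\ell:=V^*e^{ir\ad h}V=1-T/\ell+O(\ell^{-3/2}),
\]
so $A_\ell^\ell\to e^{-T}$ in norm as $\ell\to\infty$.

In $M\otimes\Mat_{n+1}^{\otimes\ell}$, let $u_j$ be the unitary $e^{irh}$ acting on $M$ and on the $j$th matrix factor. Put $u=u_\ell\cdots u_1$ and $\Sigma=\sigma\otimes\omega^{\otimes\ell}$. Each matrix factor is touched only once, so we can compress the factors one after the other. This gives
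\[
\inner{(u\Sigma u^*)^{1/2}}{\Sigma^{1/2}}=\inner{u\Sigma^{1/2}u^*}{\Sigma^{1/2}}=\inner{A_\ell^\ell\sigma^{1/2}}{\sigma^{1/2}}.
\]
Since $e^{-T}\ge1-T$, this exceeds $1-c$ for large $\ell$.

Let $d=(n+1)^\ell$. By \eqref{E:amp} and \eqref{E:cov}, $\phi_d(\Sigma)=\psi\otimes\omega^{\otimes\ell}$, and $\phi_d(u\Sigma u^*)$ is its conjugate by $(\pi\otimes\id)(u)$. The same computation in $N$ shows that the inner product of the square roots of these two states tends to $\inner{e^{-\widetilde T}\psi^{1/2}}{\psi^{1/2}}$. Now apply \eqref{E:uc}.
\end{proof}

The next claim is the heart of the proof. It is close in spirit to Marrakchi's theorem on the ergodicity of the relative bicentralizer flow \cite{Mar}, which we do not use. The decomposition of an operator into narrow modular frequency bands is a standard device; see \cite{Haa87}.

\begin{claim}\label{C:key}
Let $\sigma\in M_*^+$ be faithful and $\psi=\phi(\sigma)$. For all $x,y\in M$,
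\[
\sigma^{1/2}x=y\sigma^{1/2}\ \Longrightarrow\ \psi^{1/2}\pi(x)=\pi(y)\psi^{1/2}.
\]
\end{claim}

\begin{proof}
We may assume that $\sigma$ is a state. Let $\Delta$ be its modular operator, so that $\Delta^{1/2}(x\sigma^{1/2})=\sigma^{1/2}x$. A compactly supported Lipschitz function $g$ on $\R$ can be written as $g(s)=\int\check g(t)e^{ist}dt$, where $\|\check g\|_1$ is at most a constant times $\|g\|_2+\|g'\|_2$. Put $x_g=\int\check g(t)\sigma^{it}x\sigma^{-it}dt\in M$. Then
\begin{equation}\label{E:spec}
x_g\sigma^{1/2}=g(\log\Delta)x\sigma^{1/2},\qquad
\sigma^{1/2}x_g=\Delta^{1/2}g(\log\Delta)x\sigma^{1/2}.
\end{equation}
Since $y\sigma^{1/2}=\Delta^{1/2}x\sigma^{1/2}$, we also have $y_g=x_{\tilde g}$, where $\tilde g(s)=e^{s/2}g(s)$.

Fix $R>0$ and $g(s)=(1-|s|/R)_+$. Below, $C$ denotes constants which depend only on $R$ and $x$. For $0<\eps<1$, the functions $\beta_k(s)=(1-|s/\eps-k|)_+$, $k\in\mathbb Z$, form a partition of unity. At most $C/\eps$ of the products $g\beta_k$ are nonzero. For those indices put
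\[
b_k=x_{g\beta_k},\qquad\lambda_k=e^{k\eps/2}.
\]
Then $\sum b_k=x_g$. On $[-R,R]$ the function $\sum\lambda_k\beta_k$ is the piecewise linear interpolant of $e^{s/2}$. As $\eps\to0$, it converges uniformly to $e^{s/2}$, and so does its derivative to that of $e^{s/2}$. Hence
\begin{equation}\label{E:conv}
\sum_k\lambda_kb_k\to y_g\quad\text{in norm.}
\end{equation}
On the support of $g\beta_k$ we have $|e^{s/2}-\lambda_k|\le C\eps$, and $\sum\beta_k^2\le1$. So \eqref{E:spec} and the spectral theorem give
\[
\sum_k\|\sigma^{1/2}b_k-\lambda_kb_k\sigma^{1/2}\|^2\le C\eps^2.
\]
Taking adjoints gives the same bound for the vectors $b_k^*\sigma^{1/2}-\lambda_k\sigma^{1/2}b_k^*$.

Now form $T$ and $\widetilde T$ from $a_k=\eps^{-3/4}b_k$ and $\lambda_k$. Then $\inner{T\sigma^{1/2}}{\sigma^{1/2}}\le C\eps^{1/2}$. Put $\zeta_\eps=e^{-\widetilde T}\psi^{1/2}$. By Lemma \ref{L:bath},
\[
\|\psi^{1/2}-\zeta_\eps\|^2\le\inner{(1-e^{-\widetilde T})\psi^{1/2}}{\psi^{1/2}}\to0\qquad(\eps\to0).
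\]
On the other hand, $\inner{\widetilde T\zeta_\eps}{\zeta_\eps}\le1$, because $re^{-2r}\le1$ for $r\ge0$. Therefore
\[
\sum_k\|\zeta_\eps\pi(b_k)-\lambda_k\pi(b_k)\zeta_\eps\|^2\le\eps^{3/2}.
\]
There are at most $C/\eps$ terms, so the Cauchy--Schwarz inequality yields
\[
\Big\|\zeta_\eps\pi(x_g)-\pi\Big(\sum_k\lambda_kb_k\Big)\zeta_\eps\Big\|^2\le C\eps^{1/2}.
\]
Letting $\eps\to0$ and using \eqref{E:conv}, we obtain $\psi^{1/2}\pi(x_g)=\pi(y_g)\psi^{1/2}$. Finally, $\check g$ is the Fej\'er kernel, so $x_g\to x$ and $y_g\to y$ ultraweakly as $R\to\infty$. The claim follows because $\pi$ is normal.
\end{proof}

We finish with Connes' $2\times2$ matrix trick. By continuity it is enough to prove additivity for faithful $\rho_1,\rho_2\in M_*^+$. Put $\rho=\rho_1+\rho_2$. Since $\rho_i\le\rho$, there are $c_i\in M$ with $\rho_i^{1/2}=\rho^{1/2}c_i$, and then $c_1c_1^*+c_2c_2^*=1$. The faithful functional $\sigma=\rho\otimes e_{11}+\rho_i\otimes e_{22}$ satisfies
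\[
\sigma^{1/2}(c_i\otimes e_{12})=(1\otimes e_{12})\sigma^{1/2}.
\]
Claim \ref{C:key} for $\phi_2$, together with \eqref{E:amp}, gives $\phi(\rho)^{1/2}\pi(c_i)=\phi(\rho_i)^{1/2}$. Consequently,
\[
\phi(\rho_1)+\phi(\rho_2)=\phi(\rho)^{1/2}\pi(c_1c_1^*+c_2c_2^*)\phi(\rho)^{1/2}=\phi(\rho).
\]
This proves Theorem \ref{T:lin}.\qed

\subsection{Proof of Theorems \ref{T:sur} and \ref{T:into} --- part two}

We return to the map of Subsection \ref{S:red}. It is uniformly continuous, orthogonally affine and satisfies \eqref{E:I}. The last property takes care of the summand excluded in Theorem \ref{T:lin}.

\begin{claim}
The map $\phi$ is affine.
\end{claim}

\begin{proof}
By Theorem \ref{T:lin} and central decomposition, we may assume that $M$ is of type $\mathrm I_2$ and has a faithful normal tracial state $\tau$. Put $\Psi=\phi(\tau)$ and $j(p)=\su(\phi(p\tau))$ for projections $p$. Orthogonal additivity gives $\phi(p\tau)=j(p)\Psi=\Psi j(p)$, so $\Psi(j(p))=\tau(p)$. Approximation by elements with finite spectrum shows that $\su(\phi(a\tau))\le j(p)$ for $0\le a\in pMp$.

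Let $p,q$ be projections and $|t|\le1/4$, and put $a=p+tpqp-2t^2p\ge0$. Then
\[
1+tq-a\ge2t^2p+t(pqp^\perp+p^\perp qp)+\tfrac12p^\perp\ge0.
\]
Moreover, $\phi((1+tq)\tau)=\Psi+tj(q)\Psi$. Thus \eqref{E:I} gives
\[
\tau(p)+t\Psi(j(p)j(q))\ge\tau(a)\ge\tau(p)+t\tau(pq)-2t^2.
\]
Since $t$ may have either sign, $\Psi(j(p)j(q))=\tau(pq)$.

For a real linear combination $x=\sum r_ip_i$ of projections and $X=\sum r_ij(p_i)$, it follows that $\|X\Psi\|^2\le\Psi(X^2)=\tau(x^2)\le\|x\|^2$. So $x\mapsto X\Psi$ is well defined and extends to a bounded linear map on $M$. This map agrees with $a\mapsto\phi(a\tau)$ on positive elements with finite spectrum. By continuity, $\phi$ is additive.
\end{proof}

The rest is the known description of affine orthogonality preservers (see \cite{Sher}), which we include for completeness. The map $\phi$ extends to a positive linear map $M_*\to N_*$, whose adjoint $E:N\to M$ is normal, unital and positive. Define $J(p)$ by \eqref{E:J}. The element $E(J(p))$ lies between $0$ and $1$. It has expectation $1$ in the states supported by $p$, and expectation $0$ in those supported by $p^\perp$. Hence $E(J(p))=p$. Also, $E$ is unital and faithful on $N_0=J(1)NJ(1)$.

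By Kadison's inequality, the selfadjoint $y\in N_0$ with $E(y^2)=E(y)^2$ form a closed real subspace $Y$. It contains every $J(p)$, and $E$ is injective on $Y$ by faithfulness. Therefore $J$ extends to a linear map from the real span of the projections into $Y$, with $E\circ J=\id$. On elements with finite spectrum it is isometric and preserves squares. Approximating a selfadjoint $x$ by step functions of $x$, we conclude that $E$ maps $Y$ onto the selfadjoint part of $M$ and that the inverse preserves squares. Complexification gives a Jordan *-homomorphism $J$ with $E\circ J=\id_M$. If $x_i\uparrow x$, then $E$ annihilates the positive element $J(x)-\sup J(x_i)$ of $N_0$, so $J$ is normal. This proves Theorem \ref{T:into}.

In Theorem \ref{T:sur} the extension of $\phi$ maps onto $\cS(N)$, so $E$ is injective. Hence $J$ is bijective and $E=J^{-1}$.\qed

\subsection{Proof of Proposition \ref{P:ex}}

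For the families in (a) and (b), monotonicity and lower semicontinuity are proved in \cite[Chapters 2--4]{Hiai}. The rest of (D1), and (D2), follow from the classical formulas by means of binary measurements. Throughout, let $p=\su(\rho)$ and $t=\sigma(p)>0$.

Consider a standard $f$-divergence $S_f$. The function $f$ is strictly convex. Adding a multiple of $x-1$ does not change $S_f$ on states, so we may assume $f(0)=0$. Then $\eta(t)=tf(1/t)$ and $\eta(0)=f'(\infty)$. Let $\mu$ be the restriction to $(0,\infty)$ of the spectral measure of the relative modular operator $\Delta_{\rho,\sigma}$ at $\sigma^{1/2}$. It has mass $t$ and first moment $r=\rho(\su(\sigma))$. By Jensen's inequality,
\[
S_f(\rho\|\sigma)=\int f\,d\mu+f'(\infty)(1-r)\ge tf(r/t)+f'(\infty)(1-r)\ge tf(1/t).
\]
Equality throughout forces $r=1$ and $\mu=t\delta_{1/t}$. Then $\rho^{1/2}=\Delta_{\rho,\sigma}^{1/2}\sigma^{1/2}=t^{-1/2}p\sigma^{1/2}$, so $t\rho=\sigma^{1/2}p\sigma^{1/2}\le\sigma$. Thus $S_f$ is strict. If $f'(\infty)<\infty$, then $f(x)<f'(\infty)x$ for $x>0$, and the same formula gives $S_f(\rho\|\sigma)<\eta(0)$. The Petz--R\'enyi divergences $D_\alpha$ are increasing functions of standard $f$-divergences.

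A divergence which majorizes a strict one with the same profile is strict. This covers the maximal $f$-divergences, which majorize the standard ones. It also covers the sandwiched divergences $\widetilde D_\alpha$ with $\alpha>1$, which majorize the relative entropy \cite{Hiai}. For $1/2<\alpha<1$ put $\gamma=(1-\alpha)/\alpha$. H\"older's inequality gives
\[
\|\sigma^{\gamma/2}\rho^{1/2}\|_{2\alpha}\le\|\sigma^{\gamma/2}\rho^{(1-\gamma)/2}\|_2,
\]
which means $\widetilde D_\alpha\ge D_{1-\gamma}$. Furthermore, $\widetilde D_\alpha$ is infinite only if $\sigma^{\gamma/2}\rho^{1/2}=0$, that is, if $\rho\perp\sigma$.

Finally, $\chi_\nu^2$ is monotone by the Schwarz inequality and lower semicontinuous by Fatou's lemma. It vanishes on the diagonal and equals Pearson's divergence on $\C^2$, so (D1) and (D2) hold with $\eta(t)=1/t-1$. The choice $x=p/t$ gives $q_\theta\ge1/t$. If $\chi_\nu^2(\rho\|\sigma)=\eta(t)$, then $p/t$ is a maximizer for some $\theta$. Differentiation yields
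\[
t\rho(y)=\theta\sigma(py)+(1-\theta)\sigma(yp)\qquad(y\in M).
\]
Taking $y$ in the off-diagonal corners shows that $\sigma$ vanishes on one of them, and hence on both. Taking $y\in pMp$ gives $p\sigma p=t\rho$. Thus $\sigma\ge t\rho$.\qed

\subsection{Proof of Theorem \ref{T:cone}}

If $G=K_\nu$, put $f(x)=(x-1)^2$. In both cases $G$ is positively homogeneous, and
\begin{equation}\label{E:jen}
G(a\|b)\ge\tau(b)f\big(\tau(a)/\tau(b)\big),
\end{equation}
with equality exactly when $a$ and $b$ are proportional. For $S_f$ this is Jensen's inequality. For $K_\nu$ it is the Cauchy--Schwarz inequality for the vectors $a-b$ and $b$ in the inner product which defines $K_\nu$. We also have
\begin{equation}\label{E:zero}
\lim_{\eps\to0}G(\eps1\|b)=f(0)\tau(b).
\end{equation}

\begin{claim}
We have $\tau'(\phi(a))=\tau(a)$ for all $a\in\cA^{++}$.
\end{claim}

\begin{proof}
If $f(1)\ne0$, use $G(a\|a)=f(1)\tau(a)$. Assume now that $f(1)=0$. By \eqref{E:jen},
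\[
\inf_aG(a\|b)=\tau(b)\inf_{x>0}f(x),\qquad\inf_bG(a\|b)=\tau(a)\inf_{x>0}f(x)/x.
\]
The first scalar infimum is finite and negative if $f'(1)>0$, and the second is so if $f'(1)<0$. Since $\phi$ is surjective, the claim follows in these cases.

It remains to treat $f(1)=f'(1)=0$. Then $f\ge0$, $f(0)>0$, and $\phi$ is bijective. It preserves the quantity
\[
r(a,b)=\inf_x\big(G(x\|a)+G(x\|b)\big).
\]
Let $r_0(s,t)=\inf_{u>0}(sf(u/s)+tf(u/t))$ be its scalar version. By \eqref{E:jen}, $r(a,b)\ge r_0(\tau(a),\tau(b))$, with equality for proportional $a,b$. Put
\[
k=\min_{u\ge0}\big(f(u)+uf'(\infty)\big)>0,\qquad\text{where }0\cdot\infty=0.
\]
We have $r(a,b)\le k(\tau(a)+\tau(b))$. If $f'(\infty)=\infty$, this follows from \eqref{E:zero}. Otherwise take $x=u(a+b)$. The joint subadditivity of $S_f$ \cite[Chapter 2]{Hiai} gives $S_f(x\|a)\le f(u)\tau(a)+uf'(\infty)\tau(b)$, and similarly with $a$ and $b$ interchanged.

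For $t<1$ the infimum defining $r_0(1,t)$ is attained in $[t,1]$. Passing to a limit point of the minimizers gives $\liminf_{t\to0}r_0(1,t)\ge k$. By homogeneity there is $C$ such that $r_0(s,t)\ge\frac34ks-Ct$ for all $s,t>0$. Combining the two estimates, we get
\[
\tfrac34r(a,b)\le r(a,\eps1)+r(b,\eps1)+2C\eps\qquad(a,b\in\cA^{++},\ \eps>0).
\]
Let $c_\eps=\phi(\eps1)$, and choose $a,b$ whose images are $(1\pm\gamma)c_\eps$. Then
\[
\tau'(c_\eps)\Big(\tfrac34r_0(1+\gamma,1-\gamma)-r_0(1+\gamma,1)-r_0(1-\gamma,1)\Big)\le2C\eps.
\]
As $s,t\to1$ we have $r_0(s,t)\sim f''(1)(s-t)^2/4$, and $f''(1)>0$ because $f$ is operator convex and nonaffine. So the bracket is positive for a small fixed $\gamma$, and $\tau'(c_\eps)\to0$ as $\eps\to0$. By \eqref{E:zero} and \eqref{E:jen},
\[
f(0)\tau(b)=\lim_{\eps\to0}G(c_\eps\|\phi(b))\ge f(0)\tau'(\phi(b)).
\]
The same argument for $\phi^{-1}$ gives the reverse inequality.
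\end{proof}

The equality case of \eqref{E:jen}, applied to $\phi(\lambda a)$ and $\phi(a)$, now shows that $\phi$ is positively homogeneous. Let $M,N$ be the von Neumann algebras generated by $\cA,\cB$ in the GNS representations of the traces. The states $a\tau$ with $a\in\cA^{++}$ and $\tau(a)=1$ form an admissible set, by Kaplansky's density theorem. On this set $G-f(1)$ is one of the strict divergences of Proposition \ref{P:ex}. Theorem \ref{T:sur} therefore gives a Jordan *-isomorphism $J:M\to N$ such that
\[
\tau'(\phi(a)J(x))=\tau(ax)\qquad(a\in\cA^{++},\ x\in M).
\]
Put $c=\phi(1)$. The functional $c\tau'=\tau\circ J^{-1}$ is a trace, since $J$ is the direct sum of an isomorphism and an anti-isomorphism. Hence $c$ is central. As $J$ preserves $ax+xa$, we get $\tau(ax)=\tau'(cJ(a)J(x))$, and so $\phi(a)=cJ(a)$. Finally, $J(\cA^{++})=c^{-1}\cB^{++}=\cB^{++}$, so $J$ maps $\cA$ onto $\cB$.\qed

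\subsection{Proof of Proposition \ref{P:factor}}

Claims \ref{C:ext} and \ref{C:orth} apply. By Dye's theorem, in the form given in \cite[Lemma 3.1]{LNW}, there is a Jordan *-isomorphism $J:M\to N$ with $\su(\phi(\rho))=J(\su(\rho))$. Replacing $\phi(\rho)$ by $\phi(\rho)\circ J$, we may assume that $\phi$ acts on $\cS(M)$ and fixes supports. Let $\sigma$ be a faithful normal state, and let $\psi=\phi(\sigma)$. Then \eqref{E:I} reads
\begin{equation}\label{E:short}
\psi(\su(\rho))\ge\|\rho\|\qquad(0\le\rho\le\sigma).
\end{equation}
Let $e$ be a projection in the centralizer $M_\sigma$. Taking $\rho=e\sigma$ and $\rho=e^\perp\sigma$ gives $\psi(e)=\sigma(e)$. So $\psi=\sigma$ on $M_\sigma$.

Let $y\in e^\perp Me$ be entire for the modular group of $\sigma$, and let $x\in e^\perp Me$ satisfy $\sigma^{1/2}x=y\sigma^{1/2}$. For real $t$, the range projection of $e+tx$ is $q_t=e+t(x+x^*)+O(t^2)$. The functional $\sigma^{1/2}q_t\sigma^{1/2}$ is majorized by $\sigma$ and has norm $\sigma(e)+O(t^2)$. Since $\sigma^{1/2}(e+tx)=(e+ty)\sigma^{1/2}$, it is supported by the range projection of $e+ty$. Hence \eqref{E:short} gives $2t\re\psi(y)\ge O(t^2)$, and so $\re\psi(y)=0$. By density, $\psi$ vanishes on $e^\perp Me$, that is, $e\in M_\psi$.

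It follows that the cocycle $\psi^{it}\sigma^{-it}$ lies in $M_\sigma'\cap M$. Suppose that
\begin{equation}\label{E:large}
M_\sigma'\cap M\subseteq M_\sigma.
\end{equation}
By the Pedersen--Takesaki theorem \cite{Tak}, $\psi$ then has a density with respect to $\sigma$ which is affiliated with $M_\sigma$. This density is $1$, because $\psi=\sigma$ on $M_\sigma$. Thus $\phi(\sigma)=\sigma$.

It remains to note that the faithful normal states satisfying \eqref{E:large} are norm dense. For semifinite $M$, every faithful normal state satisfies \eqref{E:large}. The same holds for type $\mathrm{III}_\lambda$ with $0\le\lambda<1$, by Connes \cite[Sections 4.2 and 5.2]{Con}. For type $\mathrm{III}_1$, Haagerup \cite[Theorem 3.1]{Haa87} showed that the states with $M_\sigma'\cap M=\C1$ are dense if the bicentralizer of $M$ is trivial. It is trivial for injective factors by \cite{Haa87}, and for all factors of type $\mathrm{III}_1$ by \cite[Theorem C]{HM}. By continuity, $\phi$ is the identity.\qed

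\section{Conclusion, open problems}

We have shown that the values of a single strict divergence determine both the convex structure of the normal state space and the Jordan structure of the algebra, whatever its type. In particular, the symmetries of Araki's relative entropy, of the R\'enyi divergences in Proposition \ref{P:ex} and of all $\chi^2$-divergences are the ones predicted by Wigner's theorem.

We leave three questions open. First, what are the nonsurjective preservers of the relative entropy, or of a $\chi^2$-divergence, between arbitrary von Neumann algebras? The tensor square example shows that for the relative entropy the answer must include nonlinear maps. Second, can strictness be removed from Theorem \ref{T:sur} for all von Neumann algebras? Third, does Theorem \ref{T:lin} hold for maps which are merely continuous? Our proof needs one modulus of continuity for all matrix amplifications.

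\end{document}
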